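\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{An Elementary Approach to Scattering\\ by a Random Potential in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the main results of Kostrykin and Schrader on scattering by a long piece of a one-dimensional alloy-type potential. The spectral shift per unit length converges to the difference of the free and the interacting integrated densities of states, the transmission amplitude decays at the rate of the Lyapunov exponent, and the Thouless formula holds. The comparison estimates behind these facts come from a single sign in the Riccati equation. The Lyapunov exponent is shown to be positive at every energy, so the exceptional set described by Kostrykin and Schrader is empty. One differentiation in the coupling constant takes the place of the usual analysis of subgroups of $\SL(2;\R)$, and Furstenberg's theorem is not invoked.
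\end{abstract}

\section{Introduction}

The subject of this paper is the random operator
\begin{equation}\label{model}
H(\omega)=H_0+V_\omega,\qquad H_0=-\frac{d^2}{dx^2},\qquad
V_\omega=\sum_{j\in\Z}\alpha_j(\omega)f(\cdot-j)
\end{equation}
in $L^2(\R)$. The function $f\geq0$ is bounded and measurable, vanishes outside $[-1/2,1/2]$, and is not zero almost everywhere. The $\alpha_j$ are independent with a common law whose support $K\subset\R$ is bounded and infinite. This includes the setting of Kostrykin and Schrader \cite{KS}, where $f$ is piecewise continuous and the law has a continuous density of compact support.

Following \cite{KS}, we cut the potential off outside the interval $I=[-n-1/2,m+1/2]$, $n,m\geq0$, of length $\ell=n+m+1$. Let $T_I$ be the transmission amplitude and $\xi_I$ the spectral shift function of the truncated operator. Let $N$ and $\gamma$ be the integrated density of states and the Lyapunov exponent of (\ref{model}), and let $N_0(E)=\pi^{-1}\max(E,0)^{1/2}$ and $\gamma_0(z)=|\Im\sqrt z|$ be those of $H_0$. We prove four statements. First, almost surely and uniformly in $E\in\R$,
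\begin{equation}\label{main1}
\lim_{\ell\to\infty}\frac{\xi_I(E)}{\ell}=\xi(E):=N_0(E)-N(E)
\end{equation}
(Theorem \ref{limits} and Corollary \ref{uniform}). Second, for each $E>0$, almost surely,
\begin{equation}\label{main2}
\lim_{\ell\to\infty}\frac{\log T_I(E)}{\ell}=-\gamma(E)-i\pi\xi(E)
\end{equation}
(Theorem \ref{limits}). In both limits $n$ and $m$ may grow independently. Third, the Thouless formula
\begin{equation}\label{main3}
\gamma(E)-\gamma_0(E)=-\int_\R\log|\lambda-E|\,d\xi(\lambda)
\end{equation}
holds for every $E\in\R$ (Theorem \ref{thouless}). Fourth,
\begin{equation}\label{main4}
\gamma(E)>0\quad\text{for every }E\in\R
\end{equation}
(Theorem \ref{positive}). Theorem 5.6 of \cite{KS} identifies the zeros of $\gamma$ in $(0,\infty)$ with a discrete set $S\cup\widetilde S$ defined by single-site scattering data. We recover that theorem by showing that this set is empty too (Corollary \ref{empty}).

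What we offer is a simpler proof; the statements are essentially known. The proof in \cite{KS} uses trace ideal bounds, a cluster property of $\xi_I$ and a Wegner-type estimate. For positivity it uses Furstenberg's theorem \cite{Fu} together with a long case analysis of the group generated by the transfer matrices. Later work kept Furstenberg's theorem and improved the verification of its hypotheses. Damanik, Sims and Stolz \cite{DSS} verified them outside a discrete set of energies for every nontrivial law, and Bucaj et al.\ \cite{Bu} did so more briefly by means of the Borg--Marchenko theorem. Closest to (\ref{main4}) is the work of Hamza, Sims and Stolz \cite[Theorem 2.1]{HSS}, who verified them at all energies for laws with non-discrete support. They rely on the theorem of Killip and Sims \cite{KiS} on the zeros of the reflection coefficient as a function of the coupling constant. For discrete operators a direct proof of positivity through Pr\"ufer phases was recently given by Pastur and Shamis \cite{PS}.

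Our argument rests on two observations. The first is that the polynomial in two variables whose coefficients are the entries of the transfer matrix has no zeros when both variables lie in the lower half-plane. Since $1/T_I$ is, up to an explicit factor, one of its values, $1/T_I$ controls the whole matrix, at real and complex energies alike. The second is that the logarithmic derivative of the single-site transfer matrix in the coupling constant is an infinitesimal rotation. An invariant measure on directions must therefore be uniform in a suitable basis, and Liouville's theorem excludes this one case. Noncompactness and strong irreducibility never have to be checked.

Several ingredients are borrowed, and we prove them where they are used. Comparing $\xi_I$ with a Dirichlet counting function is the idea of \cite[Theorem 4.4]{KS}; we do it with the rotation angle, as in \cite{JM}. Formula (\ref{phase}) is a version of the variable phase equation \cite{Ca}. The passage from the absence of invariant measures to exponential growth through an averaged unitary operator goes back to Virtser \cite{Vi}; see also \cite{SVW} and \cite[Section 4]{Go}. Liouville's theorem in the coupling constant appears in \cite{KiS}. The use of subharmonicity in the Thouless formula is due to Craig and Simon \cite{CS}. Besides the definition of $\xi_I$, we quote only textbook results: Sturm's oscillation theorem, the min-max principle, the ergodic theorems of Birkhoff and Kingman, and basic facts on harmonic and subharmonic functions.

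\section{Auxiliary Results}

This section and the next are deterministic. Let $I=[a,b]$, $\ell=b-a$, and let $V$ be a real potential that vanishes outside $I$ and satisfies $|V|\leq V_0$. The transfer matrix $M=M_I(z)\in\SL(2;\C)$ maps $(y(a),y'(a))^T$ to $(y(b),y'(b))^T$ for the solutions of
\begin{equation}\label{ode}
-y''+Vy=zy .
\end{equation}
We write $N_I(E)$ for the number of Dirichlet eigenvalues on $I$ that do not exceed $E$.

Put $D=\{\Im z>0\}\cup(0,\infty)$. For $z\in D$ let $k=\sqrt z$ with $\Re k>0$, $\Im k\geq0$. Let $u$ be the solution of (\ref{ode}) equal to $e^{-ik(x-a)}$ for $x\leq a$. The transmission amplitude is defined by
\[
u(x)=T_I(z)^{-1}e^{-ik(x-a)}+\mathrm{const}\cdot e^{ik(x-a)},\qquad x\geq b .
\]
Since $1/T_I$ is the perturbation determinant of the pair $(H_0+V,H_0)$ \cite{JP,Ne}, Krein's definition of the spectral shift function \cite{BY} reads
\begin{equation}\label{krein}
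-\log T_I(z)=\int_\R\frac{\xi_I(\lambda)}{\lambda-z}\,d\lambda,\qquad \Im z>0,
\end{equation}
where the logarithm tends to zero as $z\to i\infty$. Its boundary values give the usual description of $\xi_I$. For $E>0$ one has $\pi\xi_I(E)=-\Im\log T_I(E)$. For $E<0$, $-\xi_I(E)$ is the number of eigenvalues of $H_0+V$ that do not exceed $E$. As in \cite{KS} we set $\xi_I(0)=\xi_I(+0)$.

\begin{lemma}\label{sign}
Let $z\in D$ and $\Im p<0$. The solution of (\ref{ode}) with $y(a)=1$, $y'(a)=p$ has no zeros on $I$, and $\Im(y'/y)<0$ there. Consequently
\[
W(p,q):=y'(b)+q\,y(b)=M_{21}+pM_{22}+qM_{11}+pqM_{12}
\]
does not vanish when $\Im p<0$ and $\Im q<0$.
\end{lemma}

\begin{proof}
The function $\Im(\overline y\,y')$ is negative at $a$ and has derivative $-|y|^2\Im z\leq0$. So it is negative on $I$.
\end{proof}

The lemma applies to $u$, with $p=-ik$. We write $r=u'/u$.

\begin{lemma}\label{variable}
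For $z\in D$,
\begin{align}
\frac1{T_I(z)}&=\frac{e^{ik\ell}}{-2ik}\,W(-ik,-ik),\label{TW}\\
-\log T_I(z)&=\int_I\frac{V(x)}{r(x)-ik}\,dx .\label{phase}
\end{align}
In particular $|\log T_I(z)|\leq V_0\ell/\Re k$.
\end{lemma}

\begin{proof}
The function
\begin{equation}\label{G}
G(x)=e^{ik(x-a)}\,\frac{u'(x)-iku(x)}{-2ik}=e^{ik(x-a)}\,u(x)\,\frac{k+ir(x)}{2k}
\end{equation}
satisfies $G(a)=1$ and $G(b)=1/T_I$, which is (\ref{TW}). By (\ref{ode}), $G'=VG/(r-ik)$. Hence the integral in (\ref{phase}) is a logarithm of $1/T_I$, continuous on $D$. Since $\Im(r-ik)<-\Re k$, it is bounded by $V_0\ell/\Re k$, and so it is the branch that vanishes at $i\infty$.
\end{proof}

\section{Comparison with the Counting Function and the Transfer Matrix}

Both the phase and the modulus of $T_I$ can now be identified up to errors that do not depend on the length or on the potential.

\begin{theorem}\label{compare}
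For all $E\in\R$,
\begin{equation}\label{cmp1}
\bigl|\xi_I(E)-\ell N_0(E)+N_I(E)\bigr|\leq2 .
\end{equation}
For each $z\in D$ there is a constant $C(z)$, independent of $V$ and $I$, such that
\begin{equation}\label{cmp2}
\bigl|\log|T_I(z)|+\log\|M_I(z)\|-\ell\gamma_0(z)\bigr|\leq C(z).
\end{equation}
\end{theorem}

\begin{proof}
Let $E=k^2>0$. Write $u=|u|e^{-i\vartheta}$ with $\vartheta(a)=0$, so that $\vartheta'=-\Im r>0$. The last factor in (\ref{G}) has positive real part. Following the argument of $G$ from $a$ to $b$, we find
\[
|\pi\xi_I(E)-k\ell+\vartheta(b)|<\pi/2 .
\]
The real solution $\Im u$ vanishes at $a$ and has $\lfloor\vartheta(b)/\pi\rfloor$ zeros in $(a,b]$. By Sturm's oscillation theorem this number is $N_I(E)$. Thus (\ref{cmp1}) holds for $E>0$, and by right continuity for $E=0$.

Let $E<0$. Dirichlet conditions at $a$ and $b$ restrict the form domain of $H_0+V$ to a subspace of codimension two, and the two half-lines they split off carry no negative spectrum. The min-max principle gives $N_I(E)\leq-\xi_I(E)\leq N_I(E)+2$.

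For (\ref{cmp2}) put $W_0=W(-ik,-ik)$. By (\ref{TW}), $|W_0|=2|k|e^{\ell\gamma_0(z)}/|T_I|$, so we must show that $|W_0|$ and $\|M\|$ are comparable. Clearly $|W_0|\leq C\|M\|$. For the converse, note that an affine function without zeros in an open disc is bounded there by twice its modulus at the centre. By Lemma \ref{sign} this applies to $W$ in each variable, whence
\[
|W(p,q)|\leq4|W_0|\qquad\text{for }|p+ik|<\Re k,\quad|q+ik|<\Re k .
\]
The supremum over this bidisc is a norm on the four-dimensional space spanned by $1,p,q,pq$. The coefficients of $W$ are the entries of $M$, so $\|M\|\leq C|W_0|$ with $C$ depending only on $k$.
\end{proof}

\section{The Spectral Shift Density and the Decay of the Transmission Amplitude}

We return to (\ref{model}) and take for $V$ the restriction of $V_\omega$ to $I$, with $V_0=\|f\|_\infty\max_{\alpha\in K}|\alpha|$. Fix $z\in\C$ or $E\in\R$. For integers $i\leq j$ let $X_{i,j}$ denote either $\log\|M_J(z)\|$ or $-N_J(E)$, where $J=[i-1/2,j+1/2]$.

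In both cases $X$ is stationary, subadditive, and changes by a bounded amount when one cell is added to $J$. In the first case this holds because transfer matrices multiply, and those of one cell are bounded together with their inverses. In the second case the min-max principle gives $N_J(E)\leq|J|N_0(E+V_0)$ and, for adjacent intervals, $0\leq N_{J\cup J'}-N_J-N_{J'}\leq1$.

By Kingman's theorem \cite{Ki}, $X_{0,j}/j$ converges almost surely and in mean to a constant $\overline X$. This constant is, by definition, $\gamma(z)$ in the first case and $-N(E)$ in the second. A standard device allows the left endpoint to move as well.

\begin{lemma}\label{twosided}
Almost surely $X_{-n,m}/\ell\to\overline X$ as $\ell=n+m+1\to\infty$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Call an integer $s\geq0$ good if $|X_{-s,j-s}-j\overline X|\leq\epsilon j+C$ for all $j\geq0$, and choose $C$ so that $0$ is good with positive probability. By Birkhoff's theorem the good integers almost surely have a positive density. The first good $s\geq n$ therefore satisfies $s-n=o(n)$, and hence $s-n=o(\ell)$ uniformly in $0\leq n<\ell$. Since $X_{-n,m}=X_{-s,m}+O(s-n)$, we obtain $|X_{-n,m}-\ell\overline X|\leq\epsilon\ell+o(\ell)$.
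\end{proof}

\begin{theorem}\label{limits}
For each $E\in\R$ and each $z\in D$, almost surely and in mean,
\[
\frac{\xi_I(E)}{\ell}\to N_0(E)-N(E),\qquad
\frac{\log|T_I(z)|}{\ell}\to\gamma_0(z)-\gamma(z)
\]
as $\ell\to\infty$. In particular (\ref{main2}) holds.
\end{theorem}

\begin{proof}
Combine Theorem \ref{compare} with Lemma \ref{twosided}; all quotients are bounded uniformly in $\omega$ and $I$. For $E>0$ we have $\gamma_0(E)=0$ and $\log T_I(E)=\log|T_I(E)|-i\pi\xi_I(E)$.
\end{proof}

\section{Positivity of the Lyapunov Exponent}

Fix $E\in\R$. For $\alpha\in\C$ let $M_\alpha$ be the transfer matrix of the potential $\alpha f$ on $[-1/2,1/2]$. It is an entire function of $\alpha$. Gronwall's inequality for the vector $(\sqrt{1+|\alpha|}\,y,\,y')$ gives
\begin{equation}\label{growth}
\log\|M_\alpha\|\leq C\sqrt{1+|\alpha|}.
\end{equation}
Let $c,s$ be the solutions with Cauchy data $(1,0)$ and $(0,1)$ at $-1/2$. By variation of constants,
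\[
A_\alpha:=M_\alpha^{-1}\frac{dM_\alpha}{d\alpha}
=\int_{-1/2}^{1/2}f\begin{pmatrix}-cs&-s^2\\ c^2&cs\end{pmatrix}dx .
\]
No nontrivial combination of $c$ and $s$ vanishes on a set of positive measure. So for real $\alpha$ the Cauchy--Schwarz inequality is strict, and
\begin{equation}\label{elliptic}
\operatorname{tr}A_\alpha=0,\qquad
\det A_\alpha=\int fc^2\int fs^2-\Bigl(\int fcs\Bigr)^2>0 .
\end{equation}

\begin{lemma}\label{line}
Let $v,w\in\C^2$ be nonzero. Then $M_\alpha v\in\C w$ for at most finitely many $\alpha\in K$.
\end{lemma}

\begin{proof}
Otherwise, by the identity theorem, $M_\alpha v=\tau(\alpha)w$ for all $\alpha\in\C$, where $\tau$ is entire and has no zeros. By (\ref{growth}) the harmonic function $\log|\tau|$ is bounded above by $o(|\alpha|)$, so it is constant by Liouville's theorem. Then $M_\alpha v$ is constant and $A_\alpha v=0$, contrary to (\ref{elliptic}).
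\end{proof}

A matrix $g\in\SL(2;\R)$ acts on the circle of directions $e_\theta=(\cos\theta,\sin\theta)^T$, with derivative $|ge_\theta|^{-2}$. We write $g\nu$ for the image of a measure $\nu$ on this circle.

\begin{lemma}\label{measure}
There is no probability measure $\nu$ such that $M_\alpha\nu$ is the same for all $\alpha\in K$.
\end{lemma}

\begin{proof}
Suppose $\nu$ exists, and let $\beta\in K$ be an accumulation point of $K$. The matrices
\[
g_\alpha=M_\beta^{-1}M_\alpha=1+(\alpha-\beta)A_\beta+O((\alpha-\beta)^2),\qquad\alpha\in K,
\]
preserve $\nu$. By (\ref{elliptic}) we can change the basis of $\R^2$ so that
$A_\beta=\left(\begin{smallmatrix}0&-\kappa\\ \kappa&0\end{smallmatrix}\right)$ with $\kappa\neq0$. Then $g_\alpha$ moves $\theta$ to $\theta+\kappa(\alpha-\beta)+O((\alpha-\beta)^2)$, uniformly in $\theta$. Applying the invariance of $\nu$ to $e^{ij\theta}$ and letting $\alpha\to\beta$ in $K$, we get
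\[
ij\kappa\int e^{ij\theta}\,d\nu(\theta)=0,\qquad j\in\Z .
\]
Thus $\nu$ is the uniform measure. Its invariance forces $|g_\alpha e_\theta|=1$ for all $\theta$, so every $g_\alpha$, $\alpha\in K$, is a rotation. All rotations share the eigenvector $(1,i)^T$, and this contradicts Lemma \ref{line}.
\end{proof}

\begin{theorem}\label{positive}
For every $E\in\R$ there is $\rho\in(0,1)$ such that $\E\{\|M_I(E)\|^{-1}\}\leq\rho^\ell$ for all $\ell$. Hence $\gamma(E)\geq-\log\rho>0$.
\end{theorem}

\begin{proof}
The formula $U(g)\psi=\psi\circ g^{-1}$ defines a unitary representation of $\SL(2;\R)$ in $L^2(\R^2)$. Put $P=\E\{U(M_{\alpha_0})\}$ and $\rho=\|P\|\leq1$.

Suppose that $\rho=1$, and take unit vectors $\psi_j$ with $\|P\psi_j\|\to1$. By independence,
\[
\E\bigl\{\|U(M_{\alpha_0})\psi_j-U(M_{\alpha_1})\psi_j\|^2\bigr\}=2-2\|P\psi_j\|^2\to0 .
\]
Let $\nu_j$ be the law of the direction of $y\in\R^2$ under $|\psi_j(y)|^2dy$. The measure associated in the same way with $U(g)\psi_j$ is $g\nu_j$. For a continuous function $h$ on the circle, the Cauchy--Schwarz inequality gives
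\[
\Bigl|\int h\,d(M_\alpha\nu_j)-\int h\,d(M_{\alpha'}\nu_j)\Bigr|
\leq2\|h\|_\infty\|U(M_\alpha)\psi_j-U(M_{\alpha'})\psi_j\| .
\]
Let $\nu$ be a weak limit point of the $\nu_j$. By bounded convergence, $\int h\,d(M_\alpha\nu)=\int h\,d(M_{\alpha'}\nu)$ for almost every pair $(\alpha,\alpha')$ with respect to the law of $(\alpha_0,\alpha_1)$. By continuity this holds on all of $K\times K$, contrary to Lemma \ref{measure}. Hence $\rho<1$.

For the unit vector $\psi(y)=\pi^{-1/2}e^{-|y|^2/2}$ a Gaussian integral gives
\begin{equation}\label{gauss}
(\psi,U(g)\psi)=\frac{2}{\sqrt{\det(1+(gg^T)^{-1})}}
=\frac{2}{\sqrt{2+\|g\|_2^2}}\geq\frac1{\|g\|},
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Since $M_I$ is a product of $\ell$ independent matrices $M_{\alpha_j}$, we conclude that
\[
\E\{\|M_I\|^{-1}\}\leq(\psi,P^\ell\psi)\leq\rho^\ell .
\]
By Jensen's inequality $\E\{\log\|M_I\|\}\geq-\ell\log\rho$.
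\end{proof}

\noindent\textit{Remark:} Let $E=k^2>0$ and $g=dM_Id^{-1}$ with $d=\operatorname{diag}(k^{1/2},k^{-1/2})$. Then (\ref{TW}) and $\det g=1$ give $4|T_I|^{-2}=2+\|g\|_2^2$. So the overlap (\ref{gauss}) is exactly $|T_I(E)|$, and $\E\{|T_I(E)|\}\leq\rho^\ell$. An identity of this kind is familiar from the parametrically excited quantum oscillator \cite{PP}.

\medskip

It remains to identify the exceptional set of \cite{KS}. Let $E=k^2>0$, and let $T_\alpha$, $L_\alpha$, $R_\alpha$ be the transmission amplitude and the left and right reflection amplitudes of $\alpha f$. The matrix used in \cite{KS} carries plane wave amplitudes from the right end of the cell to the left end:
\[
\widetilde\Lambda_\alpha=
\begin{pmatrix}e^{-ik}/T_\alpha&-R_\alpha/T_\alpha\\ L_\alpha/T_\alpha&e^{ik}/\overline{T_\alpha}\end{pmatrix}
=Q^{-1}M_\alpha^{-1}Q,\qquad Q=\begin{pmatrix}1&1\\ ik&-ik\end{pmatrix}.
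\]
The set $S$ consists of the energies at which $R_\alpha=0$ for all $\alpha\in K$. The set $\widetilde S$ is a subset of the remaining energies, at each of which an eigenvector of $\widetilde\Lambda_\alpha$ has a slope independent of $\alpha\in K$. (This slope is given by a formula with $R_\alpha$ in the denominator. For $E\notin S$, analyticity shows that $R_\alpha$ has only finitely many zeros in $K$.)

\begin{corollary}\label{empty}
The sets $\{E>0:\gamma(E)=0\}$ and $S\cup\widetilde S$ coincide, both being empty.
\end{corollary}

\begin{proof}
The first set is empty by Theorem \ref{positive}. For $E$ in the second, the matrices $\widetilde\Lambda_\alpha$, and hence the $M_\alpha$, would have a common eigenvector for infinitely many $\alpha\in K$. Lemma \ref{line} excludes this.
\end{proof}

\noindent\textit{Remark:} The product $\widetilde\Lambda_{\alpha_{-n}}\cdots\widetilde\Lambda_{\alpha_m}$ equals $Q^{-1}M_I^{-1}Q$. By (\ref{TW}) its diagonal entries are $e^{-ik\ell}/T_I$ and the complex conjugate of this number. The formulas in \cite{KS} that express $\gamma$ by the norm of this product, and $N$ by the argument of a diagonal entry, therefore follow from Lemma \ref{twosided} and Theorem \ref{limits}.

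\section{The Thouless Formula and Uniform Convergence}

The function $\xi=N_0-N$ is locally of bounded variation. We understand the integral in (\ref{main3}) as the limit of the integrals over $(-\infty,R]$ as $R\to\infty$.

\begin{theorem}\label{thouless}
Formula (\ref{main3}) holds for all real and complex $E$, and $N$ is continuous.
\end{theorem}

\begin{proof}
We have $\xi_I(\lambda)=0$ for $\lambda<-V_0$, and
\begin{equation}\label{dom}
|\xi_I(\lambda)|\leq C\ell\,(1+|\lambda|)^{-1/2},\qquad\lambda\in\R .
\end{equation}
For $\lambda\geq1$ this bound follows from Lemma \ref{variable}, and for $\lambda\leq1$ from (\ref{cmp1}) and $N_I(\lambda)\leq\ell N_0(\lambda+V_0)$. Divide (\ref{krein}) by $\ell$ and take real parts and expectations. Theorem \ref{limits} and dominated convergence give
\begin{equation}\label{complex}
\gamma(z)-\gamma_0(z)=\Re\int_\R\frac{\xi(\lambda)}{\lambda-z}\,d\lambda
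\end{equation}
for $\Im z>0$, and by conjugation for $\Im z<0$. Let $R>\max(0,\Re z)$. Integrating by parts on $(-\infty,R]$, we obtain
\begin{equation}\label{parts}
\gamma(z)=\int_{(-\infty,R]}\log|\lambda-z|\,dN(\lambda)
+\Bigl[\gamma_0(z)-\int_0^R\log|\lambda-z|\,dN_0(\lambda)+h_R(z)\Bigr],
\end{equation}
where
\[
h_R(z)=\xi(R+0)\log|R-z|+\Re\int_R^\infty\frac{\xi(\lambda)}{\lambda-z}\,d\lambda .
\]
The bracket is continuous in the half-plane $\Re z<R$, because $dN_0$ has a density in $L^{3/2}(0,R)$.

To reach a real point $E<R$, average (\ref{parts}) over the circle $|z-E|=\epsilon$ and let $\epsilon\downarrow0$. The function $\gamma$ is subharmonic, being the decreasing limit of the subharmonic functions $\ell^{-1}\E\{\log\|M_I(z)\|\}$ along $\ell=2^j$. Its circular means therefore tend to $\gamma(E)$. The mean of $\log|\lambda-z|$ is $\log\max(\epsilon,|\lambda-E|)$, which decreases to $\log|\lambda-E|$. By monotone convergence (\ref{parts}) holds at $z=E$.

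Since $\gamma(E)\geq0$, the first integral in (\ref{parts}) is finite at $z=E$, so $dN$ has no atom at $E$. Finally $h_R(z)\to0$ as $R\to\infty$ by (\ref{dom}), which gives (\ref{main3}).
\end{proof}

\begin{corollary}\label{uniform}
Almost surely the convergence in (\ref{main1}) is uniform in $E\in\R$.
\end{corollary}

\begin{proof}
Almost surely $N_I/\ell\to N$ at all rational energies. These functions are monotone and the limit is continuous, so the convergence is locally uniform. Now use (\ref{cmp1}) on bounded intervals and (\ref{dom}) outside them.
\end{proof}

\noindent\textit{Remark:} The analytic continuation studied in \cite{KS} is
\[
w(z)=i\sqrt z-\int_\R\frac{\xi(\lambda)}{\lambda-z}\,d\lambda,\qquad\Im z>0 .
\]
Its real part is $-\gamma(z)$ by (\ref{complex}). Its imaginary part is the Poisson integral of $\pi N$, since $\Re\sqrt z$ is that of $\pi N_0$. Thus $w$ is a Nevanlinna function. Continuity of $N$ and monotone convergence in (\ref{parts}) give $w(E+i0)=-\gamma(E)+i\pi N(E)$ for every real $E$.

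\section{Extensions and Limitations}

Theorem \ref{compare} applies to every bounded potential on the line. Along any sequence of intervals whose lengths tend to infinity, $\xi_I(E)/\ell$ converges if and only if $N_I(E)/\ell$ does. For $E>0$ the same is true of $-\ell^{-1}\log|T_I(E)|$ and $\ell^{-1}\log\|M_I(E)\|$, and these two limits agree. Sections 4 and 6 use only that the sequence $\alpha_j$ is bounded, stationary and ergodic.

Independence, the sign of $f$ and the infinite support of the law enter only in Section 5. The papers \cite{DSS,Bu,KiS} treat potentials of indefinite sign, which our argument does not cover. For a two-point law $\gamma$ can vanish at isolated energies \cite{DSS}. If $f$ is replaced by a $\delta$-function, the determinant in (\ref{elliptic}) is zero, and $\gamma$ does vanish at the energies $(\pi j)^2$, $j\geq1$; see \cite[Example 1]{KS}.

\end{document}
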